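\documentclass{article}
\usepackage{amsmath,amssymb}
\title{A sharp hoop criterion for prolate collapse in the Gibbons-Penrose construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which prolate shells of null dust produce closed trapped surfaces in, or arbitrarily close to, the flat region that they enclose. The surfaces may have any shape and may cross the shell. For a smooth axisymmetric prolate shell, they exist if and only if some segment of the spindle singularity, of length \(\ell\geq0\), receives an energy greater than \(\ell/8\). The criterion does not depend on the exterior spacetime. Its sufficiency also holds for the capped cylinder of Barrab\`es, Israel and Letelier. That model therefore contains closed trapped surfaces whenever its endcaps have nonzero mass, however long it is. This answers a question left open by Pelath, Tod and Wald. We also find the exact threshold for a spheroid, and give conditions for the presence and absence of trapped surfaces that require no symmetry.
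\end{abstract}

\section{Introduction}

Under the usual energy and causality conditions, a closed trapped surface forces a singularity, and if cosmic censorship holds it lies inside a black hole \cite{he}. Away from spherical symmetry, one can seldom say exactly when such surfaces form. The usual guide is Thorne's hoop conjecture \cite{thorne}, according to which a mass \(M\) acquires a horizon just when its circumference in all directions falls below about \(4\pi M\).

Prolate collapse is the natural test. Shapiro and Teukolsky \cite{st} found spindle singularities with no apparent horizon in their slicing, although Wald and Iyer \cite{wi} showed that a slicing can miss trapped surfaces that are present. The question can be studied analytically in the Gibbons-Penrose construction \cite{penrose,gibbons}, in which a convex shell of null dust falls into Minkowski spacetime. Barrab\`es, Israel and Letelier (BIL) \cite{bil} took a cylinder of mass \(M\) and length \(L\), with hemispherical endcaps of mass \(m\). Its constant-time sections are never trapped if \(\lambda=M/L<1/8\). Tod \cite{tod} derived the equations for more general marginally trapped sections, and showed that such surfaces can form in cylindrical collapse.

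Pelath, Tod and Wald (PTW) \cite{ptw} then mapped numerically the values of \(\lambda\) and \(\mu=m/M\) for which some cross-section of the BIL shell is trapped. They found none below a curve \(\lambda=\lambda_0(\mu)\). They expected trapped surfaces to persist elsewhere in the spacetime, but concluded that the limit \(\lambda\to0\) could not be settled without much more information about the exterior. Later results for these shells include Gibbons's hoop inequality for flat sections \cite{birkhoff} and the proof of the Gibbons-Penrose inequality by Wan and Wang \cite{ww}. These are necessary conditions, and they too concern cross-sections of the shell.

Here we remove the restriction to cross-sections. Call a shell \emph{trapping} if closed trapped surfaces occur arbitrarily close to some compact part of the shell and its flat interior. Call an axisymmetric shell \emph{prolate} if its meridian curvature nowhere exceeds its azimuthal curvature, so that every ray reaches the axis. For a closed interval \(I\) of the axis, possibly a single point, let \(|I|\) be its length and \(M(I)\) the energy of the rays that end in it. Our main result is the following.

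\begin{quote}
\textbf{Theorem 1.} \emph{A piecewise smooth prolate shell is trapping if}
\begin{equation}
|I|<8M(I)\quad\mbox{\emph{for some interval }}I. \label{hoop}
\end{equation}
\emph{A smooth prolate shell is trapping only if (\ref{hoop}) holds. Both statements are true for every exterior spacetime.}
\end{quote}

A hoop around \(I\) has circumference \(C=2|I|\). Thus both halves of the hoop conjecture hold exactly in this setting, in the form \(C<16M\), provided that the hoop is tried on each part of the singularity.

Trapped surfaces lying partly in a flat region are known in other settings \cite{eg,bs}. Closest to ours are those of Klainerman, Luk and Rodnianski \cite{klr}, who showed that energy arriving along only part of a light cone can trap a surface. Le \cite{le} explained this through hyperplane sections of the cone. We borrow that mechanism, and apply it to light cones lying \emph{inside} the shell. The number \(1/8\) is BIL's threshold for flat sections of a cylinder. What is new is that it gives a necessary and sufficient condition for all prolate shapes and all surfaces.

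Section 2 sets out the construction and three lemmas, which are proved in the appendices. Section 3 proves theorem 1. Section 4 applies it to the spheroid. Section 5 gives an explicit trapped surface in the BIL model that is independent of \(M\) and \(L\). Section 6 treats shells without symmetry.

\section{The Gibbons-Penrose construction}

We use \(G=c=1\) and signature \((-+++)\). Let \(\Sigma\) be a closed convex surface in the hyperplane \(t=0\), with support function \(h\) and energy \(\sigma_0\geq0\) per unit area. The dust follows the ingoing null normals of \(\Sigma\), and the flat interior is
\begin{equation}
\mathcal D=\{(t,\mathbf x):\ t+\mathbf n\cdot\mathbf x<h(\mathbf n)\mbox{ for all unit }\mathbf n\}. \label{D}
\end{equation}
Each ray stays on \(\partial\mathcal D\) until it meets a focal point or another ray. Let \(\mathcal N\) be the null hypersurface swept out before this happens, and put \(\mathcal F=\mathcal D\cup\mathcal N\). Conservation of energy along the rays fixes the density \(\sigma\) on \(\mathcal N\). The shell is \emph{smooth} if \(\Sigma\) and \(\sigma_0\) are smooth. It is \emph{piecewise smooth} if \(\Sigma\) is \(C^1\) and both are piecewise smooth.

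We make only the standard assumptions about the exterior. Near the smooth part of \(\mathcal N\), the metric \(g\) is continuous and is smooth up to \(\mathcal N\) from each side. There are then two connections on \(\mathcal N\), labelled \(-\) (inside) and \(+\) (outside). Let \(k\) be the tangent to the rays with \(dt(k)=1\). The expansions of a spacelike 2-surface in \(\mathcal N\) along a future null normal \(l\) obey the junction condition \cite{gibbons,ptw}
\begin{equation}
\theta_l^+=\theta_l^-+8\pi\sigma\,g(l,k). \label{jump}
\end{equation}
The difference of two connections is a tensor, so (\ref{jump}) also holds wherever a spacelike surface is merely tangent to \(\mathcal N\).

A spacelike 2-surface is \emph{trapped} if both future null expansions are negative at every point. At a point of \(\mathcal N\) we require this for at least one of the two connections, so that the trapped cross-sections of \cite{ptw} are included. The shell is \emph{trapping} if there is a compact set \(K\subset\mathcal F\) every spacetime neighborhood of which contains a smooth closed trapped surface.

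The first lemma reduces existence to a calculation in flat spacetime.

\begin{quote}
\textbf{Lemma 1.} \emph{Let \(S\subset\mathcal F\) be a closed embedded \(C^1\) spacelike surface, made of compact smooth pieces \(A\) and \(B\) joined along their boundaries. Suppose that \(A\) lies in the smooth part of \(\mathcal N\) and is trapped for the outside connection, and that \(B\) is trapped in Minkowski spacetime. Then every neighborhood of \(S\) contains a smooth closed trapped surface, which is trapped for both connections wherever it meets \(\mathcal N\).}
\end{quote}

For nonexistence we use a maximum principle, in the spirit of \cite{ms}. Suppose that the shell is trapping, and choose closed trapped surfaces in neighborhoods shrinking to \(K\). A subsequence converges in the Hausdorff sense to a nonempty compact set \(Q\subset K\). We call any such \(Q\) a \emph{limit set}. A smooth closed trapped surface in \(\mathcal F\) is itself a limit set.

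A smooth function \(f\) on a relatively open set \(O\subset\mathcal F\) is a \emph{barrier} if \(\nabla f\) is null and future-directed, \(\Box f>0\), and
\begin{equation}
g(\nabla f,k)<0,\qquad \Box f+8\pi\sigma\,g(\nabla f,k)>0\qquad\mbox{on }O\cap\mathcal N. \label{barrier}
\end{equation}
We allow two further cases. First, if \(r\) is the distance from the \(z\)-axis, then near points of \(\mathcal D\) with \(r=0\) a barrier may have the form \(r+(\mbox{smooth function})\), the conditions being imposed for \(r>0\). Second, \(f=-t\) counts as a barrier on \(O=\mathcal D\).

\begin{quote}
\textbf{Lemma 2.} \emph{Let \(Q\) be a limit set of a smooth shell, and \(f\) a barrier on \(O\). The set on which \(f|_{Q\cap O}\) attains its supremum cannot be both nonempty and compact.}

\textbf{Lemma 3.} \emph{Let \(Q\) be a limit set of a smooth shell, and \(t_0=\min_Qt\). Then \(Q\) contains a point of the section \(\mathcal N\cap\{t=t_0\}\) at which the sum of the principal curvatures of that section is at most \(16\pi\sigma\).}
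\end{quote}

If \(\Sigma\) has finite principal radii \(R_1\geq R_2\), the radii at time \(t\) are \(R_i-t\), and \(\sigma=\sigma_0R_1R_2/[(R_1-t)(R_2-t)]\). The inequality in lemma 3 then reads
\begin{equation}
R_1+R_2-2t_0\leq16\pi\sigma_0R_1R_2. \label{earliest}
\end{equation}

\section{The general prolate shell}

Use cylindrical coordinates \((t,z,r,\phi)\), with radial unit vector \(e_r\). Let \((r_0(s),z_0(s))\) be the meridian of \(\Sigma\), where \(s\) is arc length from the south pole. Primes denote \(d/ds\). Write the outward normal as \(\operatorname{sech}y\,e_r+\tanh y\,\partial_z\). Then \((r_0',z_0')=(-\tanh y,\operatorname{sech}y)\), and the meridian and azimuthal curvatures are
\[
\kappa_1=y'\operatorname{sech}y,\qquad \kappa_2=r_0^{-1}\operatorname{sech}y .
\]
The shell is prolate if \(\sigma_0\) is axisymmetric, \(\kappa_2>0\), and \(0\leq\kappa_1\leq\kappa_2\). Thus \(y\) runs monotonically from \(-\infty\) to \(\infty\), and
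\[
\nu\equiv1-r_0y'=1-\kappa_1/\kappa_2\geq0 .
\]
Note that \(\nu\) and \(y'\) never vanish together.

Introduce the orthonormal vectors
\[
U=\cosh y\,\partial_t-\sinh y\,\partial_z,\qquad E=-\sinh y\,\partial_t+\cosh y\,\partial_z ,
\]
for which \(U'=-y'E\) and \(E'=-y'U\). The rays have \(k=(U-e_r)\operatorname{sech}y\), and they reach the axis at \(\Gamma(s)=z_0\partial_z+r_0U\). Differentiation gives
\begin{equation}
\Gamma'=\nu E. \label{spindle}
\end{equation}
So the spindle \(\Gamma\) is a spacelike curve, or a point. We define coordinates \((\tau,s,r,\phi)\) by
\[
X=\Gamma(s)-\tau U(s)+re_r ,
\]
in which the flat metric is
\begin{equation}
g=-d\tau^2+w^2ds^2+dr^2+r^2d\phi^2,\qquad w=\nu+\tau y'. \label{metric}
\end{equation}

These coordinates cover \(\mathcal F\) apart from the two polar rays. To see this, fix a point \(P\) of the \((t,z)\)-plane and put \(G(s)=g(P-\Gamma,U)\) and \(J(s)=g(P-\Gamma,E)\). The non-polar inequalities in (\ref{D}) say that \(r<G(s)\) for all \(s\). The two polar ones confine \(P\) to an open wedge, in which \(G\to\infty\) at both ends of the range of \(s\). Moreover,
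\[
G'=-y'J,\qquad J'=-\nu-y'G .
\]
For a point of \(\mathcal D\), therefore, \(J\) is strictly decreasing, and it changes sign because \(G\) is not monotone. At its unique zero, \(G\) takes its minimum value \(\tau\), and \(P=\Gamma-\tau U\). Conversely, if \(P=\Gamma(s)-\tau U(s)\) with \(\tau>0\), the same equations give \(G\geq\tau\) everywhere. Such a point lies in the closed wedge, and indeed in the open wedge, since it is in the chronological past of another such point.

Hence \(\mathcal D=\{0\leq r<\tau\}\), and the non-polar part of \(\mathcal N\) is \(\{r=\tau>0\}\). The function \(\tau=\inf G\) is upper semicontinuous and nonnegative on \(\mathcal F\), and vanishes on the polar rays. It is therefore continuous there too.

Let \(\rho=2\pi r_0\sigma_0\operatorname{sech}y\). The rays in a range \(ds\) carry energy \(\rho\cosh y\,ds\). By (\ref{spindle}), they end on a length \(dz=\nu\cosh y\,ds\) of the axis. So (\ref{hoop}) holds if and only if \(8\rho>\nu\) somewhere on the smooth part of the shell. If \(\psi\) is the angle between the normal and the axis, this says that
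\begin{equation}
16\pi\sigma_0\sin^2\psi>\kappa_2-\kappa_1\quad\mbox{somewhere on }\Sigma. \label{local}
\end{equation}
We also record that \(16\pi\sigma\operatorname{sech}y=8\rho/(rw)\) on \(\mathcal N\).

\medskip\noindent\emph{Sufficiency.}
Consider a surface \(\tau=r=r(s)\) in \(\mathcal N\), and put \(p=r'/w\) and \(\tilde k=U-e_r\). Its unit meridian tangent and its second null normal are
\[
T=E-p\tilde k,\qquad l=U+e_r-2pE+p^2\tilde k ,
\]
with \(g(l,\tilde k)=-2\). The azimuthal direction contributes \((1-p^2)/r\) to \(\theta_l^-\). The meridian contributes \(g(l',T)/w=-[(1-p^2)y'+2p']/w\). With (\ref{jump}), we obtain
\begin{equation}
rw\,\theta_l^+=(1-p^2)\nu-2rp'-8\rho,\qquad
\theta_{\tilde k}^\pm=-\frac1r-\frac{y'}{w}<0. \label{exp}
\end{equation}
For a cylinder or a sphere, \(\theta_l^+=0\) is the equation of \cite{tod,ptw}.

Suppose that \(8\rho>\nu\) on an interval \([s_1,s_2]\) in the smooth part of the shell, away from the poles. Choose \(\delta,\epsilon>0\) such that
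\begin{equation}
(1+\delta)\nu+\epsilon y'<8\rho\ \mbox{ on }[s_1,s_2],\qquad
\int_{s_1}^{s_2}\Big(\frac{\delta\nu}{\epsilon}+y'\Big)ds>\frac{2\pi}{\sqrt\delta}. \label{choice}
\end{equation}
If \(\nu\not\equiv0\), this is done by taking \(\delta\) small and then \(\epsilon\) small. If \(\nu\equiv0\), then \(y'>0\), and we take \(\delta\) large and then \(\epsilon\) small.

Guided by the first integral of the cylinder equation \cite{tod,ptw}, we set \(r=\epsilon/(\delta+p^2)\), where \(p\) solves
\begin{equation}
-\frac{2p'}{\delta+p^2}=\frac{(\delta+p^2)\nu}{\epsilon}+y',\qquad p(s_1)=2. \label{ode}
\end{equation}
This equation gives \(r'=pw\), as required. Substitution in (\ref{exp}) gives
\[
rw\,\theta_l^+=(1+\delta)\nu+\epsilon y'-8\rho<0 .
\]
Since \(\int_{-\infty}^{\infty}2\,dp/(\delta+p^2)=2\pi/\sqrt\delta\), eqs.\ (\ref{choice}) and (\ref{ode}) force \(p\) to reach \(-2\) at some \(s_3<s_2\). Let \(A\) be the band \(s_1\leq s\leq s_3\). It is trapped for the outside connection.

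We close the band along the past light cones of \(\Gamma(s_1)\) and \(\Gamma(s_3)\). On the second cone, parametrized by \(X=\Gamma(s_3)-r(U(y)-e_r)\), take
\[
r=\frac{\beta}{\sinh(y-y_*)},\qquad y(s_3)\leq y\leq\infty .
\]
Here \(p=d\log r/dy=-\coth(y-y_*)\). We can choose \(y_*<y(s_3)\) and \(\beta>0\) so that \(p\) and \(r\) agree with their values at the edge of the band, and the join is then \(C^1\). This cap lies in the timelike hyperplane \(g(X-\Gamma(s_3),E(y_*))=\beta\). After a translation and a boost, it is a disc in the hyperboloid \(t=-\sqrt{\beta^2+r^2}\), \(z=\beta\). It is therefore smooth on the axis, and trapped in Minkowski spacetime (cf.\ \cite{le}). The cap at \(s_1\) is constructed in the same way, with \(y\) reversed.

Let \(B\) be the union of the two caps. It lies in \(\mathcal F\), because \(\mathcal D\) is a past set and distinct points of the spindle are spacelike separated. The sphere \(A\cup B\) is embedded, since it is a cross-section of another prolate shell: the one obtained by replacing the parts \(s<s_1\) and \(s>s_3\) of \(\Sigma\) by tangent spherical caps. Lemma 1 now shows that the shell is trapping.

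\medskip\noindent\emph{Necessity.}
Let the shell be smooth, with \(8\rho\leq\nu\) everywhere, and suppose that it has a limit set \(Q\). The function \(f=\tau+r\) is continuous on \(\mathcal F\), and has the future null gradient \(U+e_r\) for \(r>0\). Let \(c=\max_Qf\).

If \(c=0\), then \(Q\) lies on the polar rays. Let \(q\) be the earliest point of \(Q\) on one of them. Let \(\mathbf x_1\) be the point of the axis at a small distance \(d\) inward from the spatial position of \(q\). The function \(|\mathbf x-\mathbf x_1|-t\) is a barrier near \(q\) once \(2/d>16\pi\sigma(q)\). It decreases strictly along the ray, so its restriction to \(Q\) has a strict local maximum at \(q\). This contradicts lemma 2.

If \(c>0\), the compact set \(Q_1=Q\cap\{f=c\}\) avoids the polar rays. We perturb \(f\) to deal with points where \(8\rho=\nu\). Let \(u(s)\) be arc length on the curve \(\tau=c/2\) of the \((t,z)\)-plane. In that plane, let \(\tau_\eta\) be the solution of \(g(\nabla\tau_\eta,\nabla\tau_\eta)=-1\) that is close to \(\tau\) and equals \(c/2+\eta u^2\) on the curve.

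For \(\eta=0\), the characteristics are the lines of constant \(s\), which do not cross or focus in \(\tau>0\). So on any compact subset of \(\tau>0\), the solution exists for small \(\eta\) and depends smoothly on \(\eta\). Its first variation is constant along those lines, so \(\tau_\eta=\tau+\eta u^2+O(\eta^2)\) in \(C^2\). The function \(f_\eta=\tau_\eta+r\) has a future null gradient, and (\ref{metric}) gives
\begin{equation}
\Box f_\eta=\frac{\nu+(\tau-r)y'}{rw}+\eta\,\Box(u^2)+O(\eta^2). \label{b1}
\end{equation}
Since \(u\) is constant along the rays, \(g(\nabla f_\eta,k)=-2\operatorname{sech}y+O(\eta^2)\). Hence on \(\mathcal N\),
\begin{equation}
\Box f_\eta+8\pi\sigma\,g(\nabla f_\eta,k)=\frac{\nu-8\rho}{rw}+\eta\,\Box(u^2)+O(\eta^2). \label{b2}
\end{equation}

On \(Q_1\cap\mathcal N\) we have \(\tau=c/2\), and so \(\Box(u^2)=2\). Fix a compact neighborhood \(W\) of \(Q_1\) in \(\mathcal F\) that avoids the polar rays and has \(\Box(u^2)>1\) on \(W\cap\mathcal N\). The leading terms of (\ref{b1}) and (\ref{b2}) are nonnegative. The term \(\eta\,\Box(u^2)\) dominates the error on and near \(W\cap\mathcal N\). On the rest of \(W\), the leading term of (\ref{b1}) has a positive lower bound. Thus \(f_\eta\) is a barrier on the relative interior of \(W\) for all small \(\eta>0\).

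Finally, \(f<c\) at the points of \(Q\) on the relative boundary of \(W\). For small \(\eta\), the maxima of \(f_\eta\) on \(Q\cap W\) therefore form a nonempty compact subset of the relative interior. This contradicts lemma 2, and completes the proof of theorem 1.

\section{The collapsing spheroid}

Let \(\Sigma\) be the spheroid \(r_0=a\sin\vartheta\), \(z_0=b\cos\vartheta\), with \(a<b\). The ray labelled \(\vartheta\) reaches the axis at \(z=(b-a^2/b)\cos\vartheta\). If the total energy \(M\) is distributed uniformly in \(\cos\vartheta\), it arrives uniformly on an interval of length \(2(b^2-a^2)/b\). By theorem 1, this shell is trapping if and only if
\begin{equation}
M>\frac{b^2-a^2}{4b}. \label{spheroid}
\end{equation}

PTW gave a spheroid with trapped cross-sections, none of which is complete before the singularity appears at \(t_*=a^2/b\). The last assertion was checked numerically, and only for surfaces on the shell. We can prove a statement of this kind for surfaces of any shape. For any \(a<b\), choose the smooth nonnegative density
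\[
16\pi\sigma_0R_1R_2=R_1+R_2-2t_* .
\]
On the equator, (\ref{local}) reduces to \(R_2>t_*\). This holds because \(R_2=a\) there, so the shell is trapping.

On the other hand, (\ref{earliest}) shows that every limit set lies in \(t\geq t_*\). Hence no closed trapped surface in \(\mathcal F\) even enters the region \(t<t_*\), and each compact part of \(\mathcal F\cap\{t<t_*\}\) has a neighborhood containing no closed trapped surface. In particular, no cross-section of \(\mathcal N\) is trapped, since each meets the polar rays before \(t_*\). The trapped surfaces of this spacetime would be missed both by a search of the flat slices up to \(t_*\) and by a search of the whole shell.

\section{The Barrab\`es-Israel-Letelier model}

In the BIL model, each endcap delivers its energy \(m\) to a single point. Condition (\ref{hoop}) then holds with \(|I|=0\), and theorem 1 gives the following answer to the question of PTW.

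\begin{quote}
\textbf{Corollary.} \emph{The BIL spacetime contains closed trapped surfaces for every \(\lambda>0\) and every \(\mu>0\).}
\end{quote}

A surface of this kind can be written down explicitly. Put the origin at the right-hand end of the spindle. The half \(\vartheta\leq\pi/2\) of its past light cone is the history of the endcap, and the other half lies in \(\mathcal D\). Consider a section \(t=-V(\vartheta)\) of this cone. Its ingoing expansion is negative. With \(\Delta\) the Laplacian of the unit sphere, its outgoing expansion is \cite{tod,le}
\[
\theta_l^-=\frac2V(1-\Delta\log V),\qquad
\theta_l^+=\theta_l^--\frac{8m}{V^2}\ \mbox{ on the endcap}.
\]
Take the \(C^1\) function
\begin{equation}
V=\begin{cases}\frac12m\,(1+2\cos\vartheta),&\vartheta\leq\pi/2,\\[2pt]
\frac12m\,(1-2\cos\vartheta)^{-1},&\vartheta\geq\pi/2.\end{cases} \label{explicit}
\end{equation}
On the flat half,
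\[
1-\Delta\log V=-3(1-2\cos\vartheta)^{-2}<0 .
\]
On the endcap, with \(v=1+2\cos\vartheta\in[1,3]\),
\[
V(1-\Delta\log V)=\frac m2\Big(2v+\frac3v\Big)\leq\frac{7m}2<4m ,
\]
so \(\theta_l^+<0\). A small boost of the surface along the axis preserves these strict inequalities, and moves the seam into the open endcap. Lemma 1 then applies.

The surface (\ref{explicit}) has area \(7\pi m^2/3\) and does not involve \(M\) or \(L\). So it neither shrinks nor disappears as the cylinder is lengthened. Nor is the corollary an effect of perfect focusing, or of the discontinuity between cylinder and endcap. By theorem 1, it holds for any prolate shell in which the energy \(m\) lands on an interval shorter than \(8m\).

The curve \(\lambda_0(\mu)\) of PTW thus marks the loss of trapped cross-sections, which must surround the entire spindle. Below that curve, there remains a trapped surface around each end.

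\section{Shells without symmetry}

The surface (\ref{explicit}) is also useful when there is no axis. Call a ball \emph{inscribed} if it lies in the convex body bounded by \(\Sigma\).

\begin{quote}
\textbf{Theorem 2.} \emph{There is a universal constant \(c_0>0\) such that the following hold for every smooth shell with positive principal curvatures.}

(a) \emph{Suppose that an inscribed ball of radius \(b\) touches \(\Sigma\) at a point \(\mathbf x_0\) with \(\sigma_0(\mathbf x_0)>0\), and that all nearby points \(\mathbf x\in\Sigma\) are within a distance \(c_0\,\sigma_0(\mathbf x_0)|\mathbf x-\mathbf x_0|^4/b^2\) of the ball. Then the shell is trapping.}

(b) \emph{Suppose that no inscribed ball touches \(\Sigma\) at a point where both principal radii equal its own. Then the shell with density \(\epsilon\sigma_0\) is not trapping for small \(\epsilon>0\).}
\end{quote}

In particular, if the gap in (a) vanishes faster than the fourth power, any positive density makes the shell trapping. This exponent is sharp. The gap is quartic at the pole of a spheroid, yet (\ref{spheroid}) gives a positive threshold.

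To prove (b), note that the ray from \(\mathbf x\in\Sigma\) leaves \(\mathcal N\) at a time \(t_e(\mathbf x)\), the radius of the largest inscribed ball touching at \(\mathbf x\). This function is upper semicontinuous. It satisfies \(t_e\leq R_2\), and \(t_e<R_1\) by hypothesis. So \(R_1+R_2-2t\) has a positive lower bound on \(\mathcal N\), and (\ref{earliest}) cannot hold when the density is small.

To prove (a), put the origin at the event where the boundary of the ball, collapsing at the speed of light, shrinks to a point. Let the positive \(z\)-axis pass through \(\mathbf x_0\). Then (\ref{D}) holds with a new function \(h\), which satisfies \(0\leq h(\mathbf n)\leq|\mathbf x|-b\), where \(\mathbf x\) is the point of \(\Sigma\) with normal \(\mathbf n\). Write \(\mathbf n=(2\xi,1-|\xi|^2)/(1+|\xi|^2)\), with \(\xi\in\mathbb R^2\). The inequalities in (\ref{D}) become
\[
(t+z)+2\xi\cdot\mathbf x_\perp+|\xi|^2(t-z)<H(\xi)\equiv(1+|\xi|^2)h .
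\]
Write the energy element as \(\omega(\xi)(1+|\xi|^2)\,d^2\xi\), so that \(\omega(0)=4b^2\sigma_0(\mathbf x_0)\). Rescale lengths and energies together to make \(\omega(0)=1\). Since \(|\mathbf x-\mathbf x_0|\sim2b|\xi|\), the hypothesis gives \(0\leq H\leq5c_0|\xi|^4\) near \(\xi=0\).

The map
\[
(t+z,\ \mathbf x_\perp,\ t-z)\mapsto\big(\epsilon^{-4}(t+z),\ \epsilon^{-3}\mathbf x_\perp,\ \epsilon^{-2}(t-z)\big)
\]
is a boost followed by a dilation. Applied to positions and four-momenta, it preserves the hypotheses of lemma 1. It replaces \(H\) by \(\epsilon^{-4}H(\epsilon\xi)\), and \(\omega\) by \(\omega(\epsilon\xi)\). As \(\epsilon\to0\), these converge smoothly on \(|\xi|\leq2\) to a quartic form between \(0\) and \(5c_0|\xi|^4\), and to \(1\). It is therefore enough to treat shells with \(h\geq0\) for which \(H\) and \(\omega-1\) are sufficiently small in \(C^2\) on \(|\xi|\leq2\).

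If \(H=0\) and \(\omega=1\), the shell is a light cone with energy at least \(1/4\) per unit solid angle. The surface (\ref{explicit}) with \(m=\pi/2\) then satisfies lemma 1, with \(A\) the part \(|\xi|\leq1\). Lower the interior of \(B\) slightly into the open cone, as in appendix A, and fix the resulting surface.

In general, \(\partial\mathcal D\) is the graph
\[
t=t_s(\mathbf x)\equiv\min_{\mathbf n}\,[h(\mathbf n)-\mathbf n\cdot\mathbf x]\geq-|\mathbf x| .
\]
For \(\mathbf x\) near the spatial projection of \(A\), any minimizer is close to \(\mathbf x/|\mathbf x|\), because \(h\) is small in that direction and nonnegative elsewhere. Since \(H\) is small in \(C^2\), the minimizer is unique and nondegenerate. This part of the graph therefore belongs to \(\mathcal N\), and \(t_s+|\mathbf x|\) is smooth and small in \(C^2\) there.

Choose a cutoff \(0\leq\chi(\mathbf x)\leq1\) supported in that region and equal to \(1\) near the projection of \(A\). Displace the fixed surface by \(t\mapsto t+\chi\,(t_s+|\mathbf x|)\). This carries \(A\) into \(\mathcal N\), and the interior of \(B\) into \(\mathcal D\). It changes the expansions and \(\sigma\) only slightly, so lemma 1 applies. This proves (a).

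\medskip
Two limits of our results should be stated. The nonexistence results do not exclude trapped surfaces that reach a finite distance into the exterior, where the geometry depends on incoming radiation as well as on the shell. Also, the surfaces we construct surround only part of the spindle. They show that the BIL model with \(m>0\) always has trapped surfaces, but they do not decide whether the middle of a long spindle is hidden from infinity.

\appendix

\section{Moving a surface off the shell}

We prove lemma 1. Choose a smooth function \(\zeta\) on \(B\) that is positive in the interior and vanishes, with its gradient, on \(\partial B\). Displace \(B\) by a small positive multiple of \(-\zeta\partial_t\). The surface remains \(C^1\) and embedded, and \(B\) remains trapped for the flat connection. Now \(B\) meets \(\partial\mathcal D\) only along \(\partial B\), where it is tangent to \(\mathcal N\). By (\ref{jump}) and \(\sigma\geq0\), it is trapped there for the outside connection as well.

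Next, move the whole surface by a small parameter distance \(\epsilon\) along a smooth vector field that crosses \(\mathcal N\) outward near \(A\). The image of \(A\) lies in the open exterior, and is trapped by continuity. Those points of the image of \(B\) that lie in \(\mathcal F\) are trapped for the flat connection, again by continuity. Those that lie on or outside \(\mathcal N\) come from a neighborhood of \(\partial B\) that shrinks to \(\partial B\) as \(\epsilon\to0\). They are therefore trapped for the outside connection.

The seams now lie where the metric is smooth. In coordinates around a seam, parametrize the surface by a piecewise smooth \(C^1\) map \(X\). With \(\gamma_{ij}\) the induced metric, each null expansion has the form
\[
-\gamma^{ij}\,l_\alpha\big(\partial_i\partial_jX^\alpha+\Gamma^\alpha_{\beta\gamma}\,\partial_iX^\beta\,\partial_jX^\gamma\big).
\]
This is affine in \(\partial^2X\), with coefficients continuous in \((X,\partial X)\). It is bounded above by a negative constant on both sides of the seam. Mollifications of \(X\) converge in \(C^1\), and their second derivatives are bounded averages of nearby values of \(\partial^2X\). Their expansions are therefore eventually negative. Away from the seam they converge in \(C^2\), so a cutoff joins them to the rest of the surface without spoiling the inequalities. The result is the required smooth surface.

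\section{The maximum principle}

We first prove lemma 2. Suppose that the set \(Q_1\) of maxima is nonempty and compact.

Near \(Q_1\cap\mathcal N\), extend \(f=f^-\) to the exterior by solving \(g(\nabla f^+,\nabla f^+)=0\), with the same value and gradient on \(\mathcal N\). The method of characteristics applies, because \(\nabla f\) is transverse to \(\mathcal N\) by (\ref{barrier}). For a function with null gradient, \(\Box f\) equals the trace of the Hessian over any spacelike 2-plane orthogonal to \(\nabla f\). In particular, it is the expansion along \(\nabla f\) of the level sets of \(f|_{\mathcal N}\). Equations (\ref{jump}) and (\ref{barrier}) then give \(\Box f^+>0\) on \(\mathcal N\), and hence just outside it.

Take a compact spacetime neighborhood \(W\) of \(Q_1\), with \(W\cap\mathcal F\subset O\), on which the extension has these properties. On \(Q\cap\partial W\), the function \(f\) is strictly less than its value on \(Q_1\). So for a closed trapped surface \(S\) close enough to \(Q\), the maximum of \(f\) on \(S\cap W\) occurs at an interior point \(q\) of \(W\).

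If \(f\) is smooth near \(q\) and \(q\notin\mathcal N\), then \(\nabla f\) is a future causal normal to \(S\) at \(q\). Let \(\theta<0\) be the expansion of \(S\) along it. Then
\begin{equation}
0\geq\Delta_Sf=\operatorname{tr}_S\nabla^2f-\theta>0, \label{max}
\end{equation}
since the trace is \(\Box f>0\) for a null barrier and zero for \(f=-t\). This is a contradiction.

Suppose next that \(q\) is on the axis and \(f=r+(\mbox{smooth function})\) near \(q\). The tangent plane of \(S\) is spacelike, so it contains a vector not in the \((t,z)\)-plane. Along a curve in \(S\) with this tangent, \(r\) grows linearly in both directions. So \(q\) cannot be a maximum.

Finally, suppose that \(q\in\mathcal N\), and extend each of \(f^\pm\) smoothly across \(\mathcal N\). Their difference vanishes with its gradient on \(\mathcal N\), so \(q\) is a critical point of both on \(S\). If \(S\) is transverse to \(\mathcal N\) at \(q\), the Hessian of each \(f^\pm|_S\) is nonpositive on a half-plane, and hence on the whole tangent plane. If \(S\) is tangent to \(\mathcal N\), then \(f^\pm|_S\) and \(f|_S\) differ only at fourth order, and the same conclusion holds. Thus (\ref{max}) applies to whichever connection makes \(S\) trapped at \(q\). This proves lemma 2.

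To prove lemma 3, let \(Q_0=Q\cap\mathcal N\cap\{t=t_0\}\). If \(Q_0\) were empty, the barrier \(-t\) would contradict lemma 2. Let \(d(\mathbf x)\) be the signed distance from the section \(\partial\mathcal D\cap\{t=t_0\}\), positive outside. Then \(f=d-t\) is smooth near \(Q_0\) and has a future null gradient. On \(Q\) we have \(d\leq t_0-t\leq0\), so the maxima of \(f|_Q\) are exactly the points of \(Q_0\). At those points \(g(\nabla f,k)=-2\), and \(\Box f\) is the sum of the principal curvatures of the section. If this sum exceeded \(16\pi\sigma\) throughout \(Q_0\), then \(f\) would be a barrier near \(Q_0\), contradicting lemma 2.

\end{document}
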